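# Pants rings and the automorphisms of $\mathrm{SL}_2$ character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marché–Simon and Kim proved that the automorphisms of the $\mathrm{SL}_2$ character variety of a surface that fix the boundary traces are generated by mapping classes and sign changes. We give a short proof. The key observation is that the subrings generated by pants decompositions are exactly the minimal subrings cut out by discrete valuations. The proof uses no measured laminations, $\mathbb R$-trees, ergodic theory or dimension theory. It works over every integral domain and covers the twice-punctured torus, which was previously excluded.

## 1. Introduction

### 1.1 The theorem

Let $\Sigma=\Sigma_{g,n}$ be a compact connected oriented surface of genus $g$, with $n\ge 0$ boundary components (equivalently, punctures) and negative Euler characteristic. Let $\pi=\pi_1\Sigma$ and let $R$ be an integral domain. The coordinate ring of the $\mathrm{SL}_2$ character variety over $R$ is
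$$A=R[t_w : w\in\pi]\big/\big(t_1-2,\ \ t_vt_w-t_{vw}-t_{vw^{-1}}\big).$$
The trace $t_w$ depends only on the unoriented free homotopy class of $w$. Let $B\subset A$ be the $R$-subalgebra generated by the traces of the boundary components. The *relative automorphism group* is the group $\operatorname{Aut}_B(A)$ of $B$-algebra automorphisms of $A$. It has two evident subgroups.

* The group $M$ of maps $h_*:t_w\mapsto t_{h(w)}$, where $h$ is a homeomorphism that preserves each boundary component and may reverse orientation.
* The group $S$ of maps $t_w\mapsto\varepsilon(w)t_w$, where $\varepsilon:\pi\to\{\pm1\}\subset R^\times$ is a homomorphism that is trivial on the boundary. These are the central representations fixing the boundary monodromies.

**Theorem 1.** *For every such $\Sigma$ and $R$, we have $\operatorname{Aut}_B(A)=S\rtimes M$.*

For $\Sigma_{0,3}$ we have $A=B$ and there is nothing to prove. We exclude this surface from now on.

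### 1.2 Earlier proofs

Marché and Simon [MS] proved Theorem 1 for closed surfaces and $R=\mathbb C$. Kim [Ki] proved it for all $(g,n)\ne(1,2)$ and $R=\mathbb Z$, and remarked that the argument extends to other domains. For $\Sigma_{1,1}$ and $\Sigma_{0,4}$, Kim quotes the classification of automorphisms of Markov-type cubic surfaces, which goes back to Èl'-Huti [E] and Cantat–Loray [CL].

To my knowledge, [MS] and [Ki] are the only proofs for general surfaces. Both follow the same route.

1. Embed the space of measured laminations in a space of valuations. This uses D. Thurston's intersection formula and the Przytycki–Sikora theorem that an associated graded ring of $A$ is a domain.
2. Dominate every valuation by a lamination, using the theorems of Morgan–Otal and Skora on $\mathbb R$-trees.
3. Show that automorphisms preserve laminations, by a density argument based on Masur's unique ergodicity theorem.
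4. Single out the curves among the laminations, and detect disjointness by computing Krull dimensions.
5. Apply the rigidity of the curve complex and compute the kernel.

### 1.3 What is new

A *curve* is an isotopy class of non-contractible simple closed curves. It is *essential* if it is not parallel to the boundary. For a set $Q$ of disjoint curves, put $B[Q]=B[t_\gamma:\gamma\in Q]$. A *pants decomposition* is a maximal set $P$ of disjoint essential curves, and we call $B[P]$ a *pants ring*.

Call a subring of $A$ *bounded* if it contains $B$ and equals $\theta^{-1}(\mathcal O)$, where $\mathcal O$ is a discrete valuation ring with fraction field $K$ and $\theta:A\to K$ is a ring homomorphism. This notion depends only on the pair $(A,B)$, so $\operatorname{Aut}_B(A)$ permutes the bounded subrings.

**Theorem 2.** *The pants rings are exactly the minimal bounded subrings of $A$.*

Theorem 2 gives the action on the curve complex at once. It replaces steps 1–4 and all the theorems quoted in them. We prove it in §2 by one transversality argument and one computation with $2\times2$ matrices. Section 3 carries out step 5. Section 4 treats $\Sigma_{1,1}$ and $\Sigma_{0,4}$ without the classification for cubic surfaces, and settles the new case $\Sigma_{1,2}$.

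The plan of using valuations to reach the curve complex is due to Marché and Simon, as is the coefficient comparison in Step 1 of §3. Lemma 3 is the Stallings–Culler–Shalen construction [CS], which Whang [W1, W2] used to find curves with integral trace. Lemma 4 is an algebraic version of the Charles–Marché computation of extremal Fourier coefficients [CM]. The new point is that these two lemmas together characterize the pants rings.

### 1.4 Results used

We use three standard results, all of which the earlier proofs also use. A *multicurve* $\Gamma$ is a finite, possibly empty, disjoint union of curves, with parallel copies allowed. We write $t_\Gamma$ for the product of the traces of its components.

**(F1) Basis** [PS]. *The $t_\Gamma$ form an $R$-basis of $A$.*

Hence $B$ and the pants rings are polynomial rings, and the multicurves with only essential components give a $B$-basis of $A$.

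**(F2) Points are characters** (classical; see [L1, §1.1] for all characteristics). *If $K$ is an algebraically closed field and $\theta:A\to K$ is a ring homomorphism, there is a representation $\rho:\pi\to\mathrm{SL}_2(K)$ with $\operatorname{tr}\rho(w)=\theta(t_w)$ for all $w$.*

**(F3) Rigidity of the curve complex** (Ivanov [I], Korkmaz [Ko], Luo [L2]). *Let $3g+n\ge5$, and let $\sigma$ be a permutation of the essential curves that preserves disjointness in both directions. If $(g,n)=(1,2)$, assume also that $\sigma$ preserves the set of separating curves. Then $\sigma$ is induced by a homeomorphism, which may permute the boundary components.*

The other tools are textbook material and are recalled where they are needed. We write $i(\cdot,\cdot)$ for geometric intersection number.

## 2. Pants rings

**Lemma 3.** *Every bounded subring contains a pants ring.*

*Proof.* Let the subring be $\theta^{-1}(\mathcal O)$, with $\theta:A\to K$. Since $\pi$ is finitely generated, (F2) gives a representation $\rho$ with character $\theta$ over a finite extension of $K$. A discrete valuation extends to a discrete valuation on a finite extension, so we may assume $\rho:\pi\to\mathrm{SL}_2(K)$.

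Then $\pi$ acts on the simplicial Bruhat–Tits tree $T$ of $K$. An element $w$ fixes a vertex if and only if $\operatorname{tr}\rho(w)\in\mathcal O$ [Se, II.1]. In particular, each boundary loop fixes a vertex.

Triangulate $\Sigma$ and define an equivariant map $f:\widetilde\Sigma\to T$ on the universal cover as follows. Send vertices equivariantly to vertices, so that all vertices on a boundary line go to a single vertex fixed by the stabilizer of that line. Map each edge linearly onto a segment, and collapse each triangle onto a possibly degenerate tripod.

The preimage of the edge midpoints of $T$ meets each triangle in disjoint arcs and misses the boundary. It therefore projects to a finite union $Z$ of disjoint circles in $\Sigma$. Choose a pants decomposition $P$ containing the classes of the essential circles of $Z$.

Each $\gamma\in P$ can be drawn disjoint from $Z$. Then $f$ sends a lift of $\gamma$ into one component of $T\smallsetminus\{\text{midpoints}\}$, and the corresponding element of $\pi$ preserves this component. The component contains exactly one vertex, which is therefore fixed. Hence $\theta(t_\gamma)\in\mathcal O$, and $B[P]\subset\theta^{-1}(\mathcal O)$. ∎

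Write $\deg$ for the total degree of a Laurent polynomial, with $\deg 0=-\infty$.

**Lemma 4.** *Let $P=\{\gamma_1,\dots,\gamma_m\}$ be a pants decomposition, and let $F$ be an algebraic closure of the fraction field of $B[P]$. There is a $B[P]$-algebra homomorphism $\theta_P:A\to F[u_1^{\pm1},\dots,u_m^{\pm1}]$ such that*
$$\deg\theta_P\Big(\sum_\Gamma b_\Gamma t_\Gamma\Big)=\max_{b_\Gamma\ne0}\ \sum_{j=1}^m i(\gamma_j,\Gamma),\tag{1}$$
*where $b_\Gamma\in B$ and $\Gamma$ runs over the multicurves with essential components. In particular, $B[P]$ is a bounded subring.*

*Proof.* We build an $\mathrm{SL}_2$ local system with twist parameters $u_j$, and compute the leading term of each trace. Put $D(s)=\operatorname{diag}(s,s^{-1})$. Choose $\lambda_j\in F$ with $\lambda_j+\lambda_j^{-1}=t_{\gamma_j}$. The $\lambda_j$ are algebraically independent over $B$.

*The local system.* Cut $\Sigma$ into pairs of pants and annuli $N_j$, where $N_j$ has oriented core $\gamma_j$. Consider a pair of pants whose boundary curves have traces $x,y,z\in B[P]$. Give it an $\mathrm{SL}_2(F)$ local system with these boundary traces, by sending its two standard generators to
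$$\begin{pmatrix}x&-1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&\zeta\\-\zeta^{-1}&y\end{pmatrix},\qquad \zeta+\zeta^{-1}=z .$$
The commutator has trace $x^2+y^2+z^2-xyz-2$. This differs from $2$, because $x,y,z$ are variables (not necessarily distinct) of a polynomial ring. So the local system is irreducible.

Mark a short interval on each of the two boundary circles of $N_j$, and call these $I_j^-$ and $I_j^+$. Over each interval, choose a flat basis of determinant $1$ in which the holonomy of the circle, oriented like $\gamma_j$, is $D(\lambda_j)$. Extend the local system across $N_j$ by declaring that transport along a fixed reference arc from $I_j^-$ to $I_j^+$ is $D(u_j)$. This is consistent because diagonal matrices commute. Taking traces of holonomies defines $\theta_P$.

*Normal form.* Put $k_j=i(\gamma_j,\Gamma)$. Dehn's normal form [PH, §1.2] places $\Gamma$ as follows.

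* In the pairs of pants, $\Gamma$ is a system of essential arcs with ends in the marked intervals. This system depends only on $k=(k_1,\dots,k_m)$.
* If $k_j>0$, then $\Gamma\cap N_j$ consists of $k_j$ arcs from $I_j^-$ to $I_j^+$. Let $\tau_j\in\mathbb Z$ be the sum of their winding numbers relative to the reference arc.
* If $k_j=0$, then $\Gamma\cap N_j$ consists of $\tau_j\ge0$ copies of $\gamma_j$.

The pair $(k,\tau)$ determines $\Gamma$.

*Leading terms.* Let $e$ denote the second basis vector over each $I_j^-$ and the first basis vector over each $I_j^+$. Transport along an arc of winding number $\ell$ in $N_j$ is $D(u_j\lambda_j^\ell)$ or its inverse, according to the direction of travel. In both cases its part of top degree is the rank one map
$$\xi\longmapsto\pm\, u_j\lambda_j^{\ell}\,\det(\xi,e_{\rm start})\,e_{\rm end}.$$
For an arc $\eta$ of $\Gamma$ in a pair of pants, with transport $H_\eta$, put $\mu_\eta=\det(H_\eta e_{\rm start},e_{\rm end})$. Reversing $\eta$ changes only the sign of $\mu_\eta$. So the product $\mu_k$ of all the $\mu_\eta$ depends, up to sign, only on $k$. Multiplying the transports around each component of $\Gamma$ and taking traces gives
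$$\theta_P(t_\Gamma)=\pm\,\mu_k\prod_{k_j>0}u_j^{k_j}\lambda_j^{\tau_j}\prod_{k_j=0}(\lambda_j+\lambda_j^{-1})^{\tau_j}\ +\ \Big(\text{terms of degree}<\sum_j k_j\Big).\tag{2}$$

Each $\mu_\eta$ is nonzero. Otherwise the eigenlines spanned by $e_{\rm start}$ and $e_{\rm end}$ would extend to a flat line subbundle over the union of $\eta$ and the one or two boundary circles it meets. Since $\eta$ is essential, this union is a deformation retract of the pair of pants. That contradicts irreducibility.

It follows that the leading terms in (2) are linearly independent over $B$. Indeed, different $k$ give different monomials in the $u_j$, and for fixed $k$, different $\tau$ give linearly independent Laurent polynomials in the $\lambda_j$. So leading terms cannot cancel, and (1) holds.

Finally, $\mathcal O=\{\deg\le0\}$ is a discrete valuation ring of $F(u_1,\dots,u_m)$. An essential curve disjoint from $P$ belongs to $P$, so (1) gives $\theta_P^{-1}(\mathcal O)=B[P]$. ∎

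*Proof of Theorem 2.* Pants rings are bounded, and every bounded subring contains one. By (F1), no pants ring properly contains another. ∎

**Corollary 5.** *Let $\varphi\in\operatorname{Aut}_B(A)$. There is a permutation $\sigma$ of the essential curves, preserving disjointness in both directions, such that*
$$\varphi(t_\gamma)\in R^\times\, t_{\sigma\gamma}+B\qquad\text{for every essential curve }\gamma .$$

*Proof.* By Theorem 2, $\varphi$ permutes the pants rings, and hence their intersections. By (F1), the intersection of a family of pants rings $B[P_s]$ is $B[\bigcap_s P_s]$. Each essential curve is the only common member of the pants decompositions containing it, since any other member can be exchanged for a different curve.

So the rings $B[t_\gamma]$ are the minimal intersections other than $B$. Therefore $\varphi(B[t_\gamma])=B[t_{\sigma\gamma}]$ for a permutation $\sigma$. Two curves are disjoint if and only if their rings lie in a common pants ring, so $\sigma$ and $\sigma^{-1}$ preserve disjointness.

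Finally, a generator of the polynomial ring $B[t_{\sigma\gamma}]$ over the domain $B$ has degree one, and its leading coefficient lies in $B^\times=R^\times$. ∎

## 3. Proof of Theorem 1

### 3.1 The Fricke relations

Call a subsurface $W\subset\Sigma$ *small* if it is a one-holed torus or a four-holed sphere whose boundary circles are non-contractible. Deleting one curve from a pants decomposition leaves a set $Q$ whose complement has exactly one small piece, $W_Q$. The essential curves of $W_Q$ are the curves that complete $Q$ to a pants decomposition.

We recall some classical facts about a small subsurface $W$; see [L1, §§2.2, 3.1, 3.2]. Its essential curves correspond to the primitive vectors of $\mathbb Z^2$ up to sign. The intersection number is $|\det|$ in the torus and $2|\det|$ in the sphere. The pairs with $|\det|=1$ are the *edges* of the Farey tessellation.

Each edge $\{\alpha,\beta\}$ lies in two triangles, $\{\alpha,\beta,\gamma\}$ and $\{\alpha,\beta,\gamma'\}$. The traces $x,y,z,z'$ of $\alpha,\beta,\gamma,\gamma'$ satisfy
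$$xy=\pm(z+z')+q,\tag{3}$$
$$x^2+y^2+z^2\mp xyz=\text{a $B[\partial W]$-linear combination of }1,x,y,z.\tag{4}$$
In the torus, the upper signs hold and $q=0$. In the sphere, the lower signs hold and
$$q=p_1p_2+p_3p_4 .$$
Here $p_1,\dots,p_4$ are the traces of the boundary circles of $W$, numbered so that $\gamma$ separates the first two from the last two. All three pairings of the boundary circles occur as $\gamma$ varies.

By (F1), the element $1$ and the traces of the essential curves of $W$ are linearly independent over $B[\partial W]$.

### 3.2 The proof

Let $\varphi\in\operatorname{Aut}_B(A)$, and let $\sigma$ be as in Corollary 5. Then $\sigma$ is induced by a homeomorphism $h$. This follows directly from (F3), except for $\Sigma_{1,1}$, $\Sigma_{0,4}$ and $\Sigma_{1,2}$, where it is proved in §4.

Put $\psi=h_*^{-1}\varphi$. This $R$-algebra automorphism permutes the boundary traces, and for every essential curve $\gamma$,
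$$\psi(t_\gamma)=a_\gamma t_\gamma+b_\gamma,\qquad a_\gamma\in R^\times,\quad b_\gamma\in B .$$

**Step 1: $b_\gamma=0$ and $a_\gamma=\pm1$.** Apply $\psi$ to (3), and use (3) again to eliminate $xy$:
$$a_\alpha a_\beta\big(\pm(z+z')+q\big)+a_\alpha b_\beta\,x+b_\alpha a_\beta\,y+b_\alpha b_\beta=\pm\big(a_\gamma z+a_{\gamma'}z'+b_\gamma+b_{\gamma'}\big)+\psi(q).$$
Since $\psi(q)\in B[\partial W]$, we may compare coefficients. The coefficient of $y$ gives $b_\alpha=0$. Every essential curve can play the role of $\alpha$, so all the $b$'s vanish. The coefficients of $z$ and $1$ now give
$$a_\alpha a_\beta=a_\gamma,\qquad \psi(q)=a_\gamma\, q.\tag{5}$$
By symmetry $a_\alpha a_\gamma=a_\beta$, so $a_\alpha^2=1$. In particular, $\psi$ permutes the basis (F1) up to sign.

**Step 2: we may assume that $h$ preserves each boundary component.** Write $\psi(t_c)=t_{\kappa(c)}$ for the boundary components $c$. We are free to compose $h$ with any homeomorphism that fixes every essential curve. The hyperelliptic involutions of $\Sigma_{1,2}$ and $\Sigma_{0,4}$ have this property [L2, §§1–2].

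On $\Sigma_{1,2}$, the involution exchanges the two boundary components, so we can make $\kappa$ trivial. On $\Sigma_{0,4}$, (5) shows that $\kappa$ preserves each of the three pairings of the boundary components. So $\kappa$ lies in the Klein four-group. The involutions realize this group, and again we can make $\kappa$ trivial.

On any other surface, suppose that $\kappa(c)=c'\ne c$. Take a pants decomposition in which $c$ and $c'$ lie on one pair of pants, and join this pair of pants to its neighbour. We get a four-holed sphere with boundary curves $c,c',\delta,\delta'$. Since $\Sigma\neq\Sigma_{0,4}$, we may assume that $\delta$ is essential. Since $\Sigma\ne\Sigma_{1,2}$, we have $\delta'\ne\delta$.

By (5), $\psi$ preserves $t_ct_\delta+t_{c'}t_{\delta'}$ up to sign. But $\psi(t_ct_\delta)=\pm t_{c'}t_\delta$, and $t_ct_\delta$, $t_{c'}t_{\delta'}$, $t_{c'}t_\delta$ are three distinct basis elements. This is a contradiction, so $\kappa$ is trivial.

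**Step 3: $\psi\in S$.** Put $a_c=1$ for the boundary curves, so that $\psi(t_\gamma)=a_\gamma t_\gamma$ for every curve. In characteristic $2$ this says $\psi=\mathrm{id}$, so assume $2\ne0$ in $R$.

If $\Sigma\ne\Sigma_{1,1}$, the signs of any three curves bounding a pair of pants have product $1$. To see this, join the pair of pants to a neighbouring one along one of the three curves, say $\gamma$. Then compare the coefficients of $p_1p_2$ in $\psi(q)=a_\gamma q$.

Take standard generators $w_1,\dots,w_r$ of $\pi$. These are simple loops that meet only at the base point and form a basis of $H_1(\Sigma;\mathbb Z)$. For $j\ne l$, a regular neighbourhood of $w_j\cup w_l$ is one of the following:

* a one-holed torus, in which $w_j,w_l,w_jw_l$ form a Farey triangle;
* a pair of pants bounded by $w_j$, $w_l$ and one of $w_jw_l^{\pm1}$ (this does not occur in $\Sigma_{1,1}$).

In either case, one of $w_jw_l^{\pm1}$ is a curve with sign $a_{w_j}a_{w_l}$.

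Define $\varepsilon:\pi\to\{\pm1\}$ by $\varepsilon(w_j)=a_{w_j}$. Apply (F2) to the composite of $\psi$ with the trivial character $t_w\mapsto2$, and multiply the resulting representation by $\varepsilon$. We get a representation $\rho$, over an algebraically closed field containing $R$, with
$$\operatorname{tr}\rho(\gamma)=2\,\varepsilon(\gamma)\,a_\gamma\qquad\text{for every curve }\gamma.$$
The matrices $U_j=\rho(w_j)$ have trace $2$. For $j\neq l$, one of $U_jU_l^{\pm1}$ has trace $2$. Since these two traces sum to $4$, both equal $2$.

If some $U_j\ne1$, conjugate it to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The lower left entry of $U_l$ is then $\operatorname{tr}(U_jU_l)-\operatorname{tr}U_l=0$. So in all cases every $U_l$ is unipotent and upper triangular, and $\operatorname{tr}\rho\equiv2$. Thus $a_\gamma=\varepsilon(\gamma)$ for every curve, including the boundary curves. Since the traces of curves generate $A$, we conclude that $\psi\in S$.

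Hence $\varphi=h_*\psi\in MS$. Clearly $M$ normalizes $S$. Also $M\cap S=1$, because $M$ permutes the basis (F1) while $S$ acts on it diagonally. ∎

## 4. The three small surfaces

It remains to show that $\sigma$ is induced by a homeomorphism when $\Sigma$ is $\Sigma_{1,1}$, $\Sigma_{0,4}$ or $\Sigma_{1,2}$. We use only §2 and §3.1.

Let $Q$ be a pants decomposition with one curve deleted. Then $\sigma$ maps the essential curves of $W_Q$ bijectively onto those of $W_{\sigma Q}$.

**Lemma 6.** *This bijection takes Farey edges to Farey edges.*

*Proof.* Let $\{\alpha,\beta,\gamma\}$ be a triangle in $W_Q$, with traces $x,y,z$. Put $P=Q\cup\{\alpha\}$ and $d=\deg\circ\,\theta_{\sigma P}\circ\varphi$. By (1) and Corollary 5, we have $d\le0$ on $B[P]$, and
$$d(y)=i(\sigma\alpha,\sigma\beta)>0,\qquad d(z)=i(\sigma\alpha,\sigma\gamma)>0.$$
If these two numbers differed, then $y^2$ or $z^2$ would be the only term of top degree in (4), which is impossible. By symmetry, the three intersection numbers among $\sigma\alpha,\sigma\beta,\sigma\gamma$ are equal.

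Let $v_1,v_2,v_3\in\mathbb Z^2$ represent these three curves. The identity
$$\det(v_2,v_3)\,v_1+\det(v_3,v_1)\,v_2+\det(v_1,v_2)\,v_3=0$$
gives $v_1\pm v_2\pm v_3=0$. So the images of the three edges of a triangle span the same sublattice of $\mathbb Z^2$. Any two edges are joined by a chain of adjacent triangles, so this sublattice is the same for all edges. Since $\sigma$ is onto, the sublattice contains every primitive vector and equals $\mathbb Z^2$. Thus the image of each edge is an edge. ∎

**The surfaces $\Sigma_{1,1}$ and $\Sigma_{0,4}$.** Apply Lemma 6 to $\varphi$ and $\varphi^{-1}$ with $Q=\varnothing$. It shows that $\sigma$ is an automorphism of the Farey graph. So $\sigma$ lies in $\mathrm{PGL}_2(\mathbb Z)$ and is induced by a homeomorphism [L2, Lemma 3.1].

**The surface $\Sigma_{1,2}$.** Suppose that $\delta$ is separating and $\sigma\delta$ is not. Then $W=W_{\{\delta\}}$ is a one-holed torus, and $W'=W_{\{\sigma\delta\}}$ is a four-holed sphere. The boundary curves of $W'$ are $c,c',\sigma\delta,\sigma\delta$, where $\partial\Sigma=c\cup c'$.

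Take an edge $\{\alpha,\beta\}$ in $W$ and apply $\varphi$ to $xy=z+z'$. This expresses $t_{\sigma\alpha}t_{\sigma\beta}$ as a $B$-linear combination of $1$ and traces of essential curves of $W'$. By Lemma 6, $\{\sigma\alpha,\sigma\beta\}$ is an edge in $W'$. Comparing with relation (3) for this edge gives $q\in B$.

But $q$ is either $t_ct_{c'}+t_{\sigma\delta}^2$ or $(t_c+t_{c'})\,t_{\sigma\delta}$, and neither lies in $B$. Hence $\sigma$ takes separating curves to separating curves. The same holds for $\sigma^{-1}$, so (F3) applies. This completes the proof of Theorem 1. ∎

**Remark.** Negative Euler characteristic is the standing hypothesis of [MS] and [Ki], but it can be dropped. For the sphere, disc and annulus, $A=B$. For the closed torus, take $P$ to be a single curve, and define $\theta_P$ by sending this curve to $D(\lambda)$ and a dual curve to $D(u)$. The multicurve of class $(\tau,k)$ with $k>0$ has leading term $\lambda^\tau u^k$, so Lemma 4 holds. The rest of the proof is the same as for $\Sigma_{1,1}$, with $W=\Sigma$.
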